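# Chiral Dynamics of the Sivers and Boer-Mulders Functions Beyond the Quark Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The meson cloud of the nucleon carries orbital angular momentum, and the chiral quark model has been used to convert this into normalizations for the Sivers and Boer-Mulders functions. We determine what the cloud does to these functions in QCD, using their operator definitions and chiral perturbation theory. To all orders in the leading chiral logarithms, every isoscalar Sivers function, including that of the gluon, is its chiral-limit value multiplied by $1-2L_\pi$, where $L_\pi$ is the orbital angular momentum of the cloud. We give the one-loop logarithms of both functions for all three flavors of quark and antiquark. Partons on a single meson line contribute nothing to the Sivers function, but give the antiquark Boer-Mulders function a calculable term of first order in the pion mass. Orbiting pions do produce a front-back asymmetry when the gauge link crosses the nucleon. It first appears at fifth order, and we obtain it in closed form.

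## I. Introduction

Confinement and chiral symmetry constrain nucleon structure in different ways. Confinement is not under analytic control, but it ensures that long-distance propagation involves only color singlets. Chiral symmetry fixes the couplings of the lightest of these. Hence the nonanalytic dependence of a parton observable on the quark masses is calculable even when the observable itself is not [1,2].

Sivers [3] applied chiral dynamics to the two distributions that are odd under naive time reversal, $A_\tau$. He normalized the orbital (Sivers) function to $\frac12\langle\vec L_q\cdot\hat\sigma_p\rangle$ and the Boer-Mulders function to $\frac12\langle\vec L_q\cdot\hat\sigma_q\rangle$. He then evaluated these to first order in meson emission in the Georgi-Manohar model. Antiquarks acquired sizable Sivers functions and no Boer-Mulders functions.

Later treatments of the sea have used meson-cloud models [4-6]. Chiral perturbation theory has been applied to unpolarized transverse-momentum distributions [7]. Most recently, Vladimirov [8] constructed effective operators for large transverse separation, including the $A_\tau$-odd structures, in order to derive the Collins-Soper kernel.

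We study the first transverse moments

$$S_a(x)=\int d^2k_T\,\frac{k_T^2}{2M}f_{1T}^{\perp a},\qquad H_a(x)=\int d^2k_T\,\frac{k_T^2}{2M}h_1^{\perp a}. \tag{1.1}$$

Here $M$ is the target mass. We write $m$ for the pion mass, $f\simeq92$ MeV for its decay constant, and

$$\lambda_\phi=\frac{m_\phi^2}{(4\pi f)^2}\ln\frac{m_\phi^2}{\Lambda^2},\qquad \phi=\pi,K,\eta . \tag{1.2}$$

A superscript $\circ$ marks the chiral limit, and $\doteq$ means equality of the terms $\lambda_\pi^n$ for every $n$. Our main result is

$$S_a(x)\doteq(1-2L_\pi)\,S_a^\circ(x),\qquad a=u+d,\ \bar u+\bar d,\ s,\ \bar s,\ g. \tag{1.3}$$

At this accuracy the orbital angular momentum of the cloud rescales the Sivers function and does not generate one. The orbital mechanism of Ref. [3] enters at higher order. Pions farther than $R$ from a nucleon with spin direction $\hat s$ give the quarks and antiquarks a net transverse momentum

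$$\vec K_{>R}=\frac{3g_A^2m^2}{64\pi^3f^2}\,\frac{K_2(2mR)}{R^3}\;a_\pi\,\mathcal A\;\hat s\times\hat v . \tag{1.4}$$

Here $K_2$ is a modified Bessel function and $\hat v$ is the direction of the gauge link. The constants $a_\pi$ and $\mathcal A$ are *unpolarized* matrix elements of the pion and the nucleon.

Sec. II constructs the effective operators and states our assumptions. Sec. III derives (1.3), its counterparts in the other channels, and the cloud term in $H$. Sec. IV derives (1.4). Sec. V compares with earlier work, and an appendix computes the momentum density of the cloud.

## II. The Construction of $A_\tau$-Odd Operators in the Effective Theory

Let $n$ be lightlike, with $p^+=n\cdot p=p^0+p^3$, and let $Q$ be a flavor matrix. With gauge links understood, define

$$O_S^i=\bar q(0)Q\gamma^+G^{+i}(z_2n)\,q(z_1n),\qquad O_H=\bar q(0)Q\sigma^{+i}G^{+i}(z_2n)\,q(z_1n), \tag{2.1}$$

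$$T(x,x')=\int dz_1dz_2\,e^{iP^+[xz_1+(x'-x)z_2]}\langle P|O|P\rangle . \tag{2.2}$$

The matrix element of $O_S^i$ is proportional to $\epsilon^{ij}\hat s^j$, and that of $O_H$ is spin independent. Up to a numerical factor and the process-dependent sign, $T(x,x)$ gives $S$ or $H$, with antiquarks at negative $x$ [9]. We take this, at a fixed renormalization scale, as the precise meaning of (1.1). For gluons the quark fields in $O_S^i$ are replaced by field strengths.

The support of $T$ is compact, so $T$ is determined by its moments. The moment with weight $x^j(x'-x)^k$ is the matrix element of a local operator containing

$$N=j+k+2\ge2 \tag{2.3}$$

factors of $n$. We make two assumptions.

(1) Heavy-baryon chiral perturbation theory [10] describes QCD at small quark masses, with exact isospin. A local operator is represented by all effective operators of the same symmetry, with mass-independent coefficients.

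(2) The chiral expansion of $T(x,x')$ may be evaluated on the diagonal $x'=x\neq0$. This is needed only to restate results for $T$ as results for $S(x)$ and $H(x)$.

Let $\Psi$ be the static baryon field and $\xi=\exp(i\phi^At^A/2f)$, with $\mathrm{tr}\,t^At^B=2\delta^{AB}$. Since $O_S$ preserves quark chirality and $O_H$ flips it, $Q$ enters through

$$Q^S_\pm=\tfrac12(\xi Q\xi^\dagger\pm\xi^\dagger Q\xi),\qquad Q^H_\pm=\tfrac12(\xi Q\xi\pm\xi^\dagger Q\xi^\dagger). \tag{2.4}$$

The matrices $Q_+$ are even in the meson field and the $Q_-$ are odd. Rotations about the $z$ axis and reflections in planes containing it allow only the following baryon operators without derivatives:

$$O_S^i:\quad \epsilon^{ij}\bar\Psi\sigma^jQ^S_+\Psi,\quad \bar\Psi\sigma^iQ^S_-\Psi;\qquad\quad O_H:\quad \bar\Psi Q^H_+\Psi,\quad \bar\Psi\sigma^3Q^H_-\Psi . \tag{2.5}$$

The operators containing $Q_-$ are odd under spatial inversion. Their expectation values in a nucleon at rest therefore vanish exactly.

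For two flavors, one operator remains in each isospin channel. Flavor traces add nothing, because $\mathrm{tr}\,Q_+=0$ for $Q=\tau^3$ and $Q_+\propto1$ for $Q=1$. Strange-quark and gluon operators are then chiral singlets, with $Q_+$ replaced by 1. For three flavors there are three flavor contractions.

There are also purely mesonic operators. In these, each factor of $n$ and the free index $i$ must be supplied by a derivative, and using the Levi-Civita tensor never lowers the count. Their chiral dimension thus satisfies

$$d\ge N\ \ \text{for }O_H,\qquad d\ge N+1\ \ \text{for }O_S. \tag{2.6}$$

A graph with $\ell$ loops equals $m^\nu$ times a polynomial in $\ln m$ of degree at most $\ell$. The order $\nu$ is given by Eqs. (33) and (37) of Ref. [11]:

$$\nu=2\ell+d+\delta\quad\text{(baryon operator)},\qquad \nu=2\ell+d-1+\delta\quad\text{(mesonic operator)}. \tag{2.7}$$

Here $\delta\ge0$ vanishes only if all vertices come from the lowest-order Lagrangian.

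## III. Chiral Logarithms and the Meson Cloud

Consider two flavors first. A term $m^{2n}\ln^nm$ requires $\nu=2n$ and $\ell\ge n$. By (2.7), a baryon operator can supply it only if $\ell=n$ and $d=\delta=0$. A mesonic operator has $d\ge2$, hence $\nu\ge2\ell+1$, and cannot supply it. Neither can the nucleon mass in the normalization of the moments, since its loop corrections also have $\nu\ge2\ell+1$.

In each channel, the leading logarithms of every moment are therefore those of one operator in (2.5), evaluated in the lowest-order static theory. They do not depend on $j$ or $k$, so

$$T(x,x')\doteq Z(\lambda_\pi)\,T^\circ(x,x'). \tag{3.1}$$

For all isoscalar Sivers functions the operator is the bare nucleon spin, and $Z=\langle\vec\sigma\cdot\hat s\rangle$. In the lowest-order theory the nucleon is a point source at the origin, so the conserved angular momentum is

$$\vec J=\tfrac12\vec\sigma+\int d^3r\;\vec r\times\vec p, \tag{3.2}$$

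where $\vec p$ is the momentum density of the pion field. Let $L_\pi$ be the expectation value of the second term along $\hat s$. Like all loop quantities here, it is dimensionally regularized and so is measured from the chiral limit. Since $\langle\vec J\cdot\hat s\rangle=\frac12$, we obtain $Z=1-2L_\pi$ at every loop order. This establishes (1.3).

The same counting applies to three familiar quantities: the isoscalar axial charge $\Delta\Sigma$, the helicity moment $\langle x\rangle_{\Delta u-\Delta d}$, and the isovector scalar charge $g_S$. None has a mesonic operator with $d<2$. Up to a rotation, their inversion-even baryon operators are those of (2.5). Therefore

$$\frac{S_{u+d}(x)}{\Delta\Sigma},\qquad \frac{S_g(x)}{\Delta\Sigma},\qquad \frac{S_{u-d}(x)}{\langle x\rangle_{\Delta u-\Delta d}},\qquad \frac{H_{u-d}(x)}{g_S} \tag{3.3}$$

contain no leading chiral logarithm at any order. The same holds for antiquarks.

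We now evaluate the first logarithm, for two or three flavors. The baryon couples to mesons through $\sigma^ig^A\partial_i\phi^A/2f$. For the doublet, $g^A=g_A\tau^A$. For the octet matrix, $g^AB$ is the traceless part of $(D+F)t^AB+(D-F)Bt^A$.

Second-order perturbation theory changes the expectation value of an operator $O$ by

$$\sum_AI_A\left\langle\sigma^ig^A\,O\,\sigma^ig^A-3g^Ag^AO\right\rangle,\qquad I_A=\frac1{12f^2}\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{2\omega_A^3}, \tag{3.4}$$

where $\omega_A^2=k^2+m_A^2$. The nonanalytic part of $I_A$ is $\lambda_A/4$. Expanding (2.4) and using $\langle\phi^A\phi^B\rangle=f^2\lambda_A\delta^{AB}$ gives the tadpole

$$\delta Q=-\tfrac18\sum_A\lambda_A\left(\{t^At^A,Q\}-2\varepsilon\,t^AQt^A\right). \tag{3.5}$$

Let $X$ stand for $S$ or $H$, and let $X_Q$ be the chiral-limit distribution regarded as a matrix on the baryon multiplet. Using $\sigma^i\sigma^j\sigma^i=-\sigma^j$, the logarithmic term is

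$$\delta X_Q=\tfrac34\sum_A\lambda_A\left\langle\kappa\,g^AX_Qg^A-g^Ag^AX_Q\right\rangle+\langle X_{\delta Q}\rangle . \tag{3.6}$$

The constants are $(\kappa,\varepsilon)=(-\frac13,1)$ for $S$ and $(1,-1)$ for $H$. For two flavors this gives $X=X^\circ(1+C\lambda_\pi)+O(m^2)$, with the same $C$ for quarks and antiquarks:

| Channel | $C$ for Sivers | $C$ for Boer-Mulders |
|---|---|---|
| $u+d$ | $-3g_A^2$ | $-\frac32$ |
| $u-d$ | $-1-2g_A^2$ | $-\frac12-3g_A^2$ |
| $s$ | $-3g_A^2$ | $0$ |
| gluon | $-3g_A^2$ | |

The appendix finds $L_\pi=\frac32g_A^2\lambda_\pi$ directly from the pion field, which checks (1.3) at one loop.

For three flavors the matrix element between octet states is

$$\langle B'|X_Q|B\rangle=(X_u-X_d)\,\mathrm{tr}B'^\dagger QB+(X_s-X_d)\,\mathrm{tr}B'^\dagger BQ+X_d\,\mathrm{tr}B'^\dagger B\;\mathrm{tr}\,Q, \tag{3.7}$$

where $X_{u,d,s}$ are the proton's distributions in the three-flavor chiral limit. The intermediate states in (3.6) then have these weights and matrix elements:

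| State | Weight | $u$ | $d$ | $s$ |
|---|---|---|---|---|
| $p\pi^0$ | $(D+F)^2$ | $X_u$ | $X_d$ | $X_s$ |
| $n\pi^+$ | $2(D+F)^2$ | $X_d$ | $X_u$ | $X_s$ |
| $p\eta$ | $\frac13(3F-D)^2$ | $X_u$ | $X_d$ | $X_s$ |
| $\Sigma^+K^0$ | $2(D-F)^2$ | $X_u$ | $X_s$ | $X_d$ |
| $\Sigma^0K^+$ | $(D-F)^2$ | $\frac12(X_u+X_s)$ | as $u$ | $X_d$ |
| $\Lambda K^+$ | $\frac13(D+3F)^2$ | $\frac16(X_u+4X_d+X_s)$ | as $u$ | $\frac13(2X_u-X_d+2X_s)$ |

For each meson, $\langle g^Ag^A\rangle$ is the total weight and $\langle g^AX_Qg^A\rangle$ is the weighted sum of a column. For kaons, $\Lambda$-$\Sigma^0$ interference adds $\mp\frac13(D+3F)(D-F)(X_u-2X_d+X_s)$ to the $u$ and $d$ sums respectively. The tadpoles are

$$\begin{aligned}u:&\quad-\tfrac14\lambda_\pi\left[(3-\varepsilon)X_u-2\varepsilon X_d\right]-\tfrac12\lambda_K(X_u-\varepsilon X_s)-\tfrac1{12}\lambda_\eta(1-\varepsilon)X_u,\\ s:&\quad-\lambda_K\left[X_s-\tfrac12\varepsilon(X_u+X_d)\right]-\tfrac13\lambda_\eta(1-\varepsilon)X_s,\end{aligned} \tag{3.8}$$

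and $d$ follows from $u$ by $X_u\leftrightarrow X_d$. This specifies the logarithms for every flavor. In particular, the strange distributions induced by the nonstrange ones are

$$\begin{aligned}\delta S_s&=\lambda_K\left[\tfrac12(S_u+S_d)-\tfrac1{36}(D+3F)^2(2S_u-S_d)-\tfrac34(D-F)^2S_d\right],\\ \delta H_s&=\lambda_K\left[-\tfrac12(H_u+H_d)+\tfrac1{12}(D+3F)^2(2H_u-H_d)+\tfrac94(D-F)^2H_d\right].\end{aligned} \tag{3.9}$$

For $\bar s$, the right sides contain $\bar u$ and $\bar d$. In the flavor sum of the Sivers functions the tadpoles cancel, and quarks acquire the same factor as gluons. The Burkardt sum rule [12] is thus preserved.

We turn to the mesonic operators. Although they give no leading logarithms at fixed $x$, they govern the nonanalytic behavior at $x\sim m/M$.

Suppose the operator, with any purely mesonic dressing, is joined to the rest of a graph by exactly two meson lines. Both carry the same momentum $k$, so the rest of the graph is a forward meson-nucleon amplitude. Lorentz invariance and parity fix its form, even off shell:

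$$\bar u(P,s)\left[A_1+A_2\,k\cdot\gamma\right]u(P,s)=2MA_1+2P\cdot k\,A_2 . \tag{3.10}$$

This is independent of spin. No such graph contributes to $S$, at any loop order. A single joining line gives $\bar u\gamma_5u=0$. At least three lines, and so two loops, are required. By (2.6) and (2.7), mesonic operators then enter the moments of the Sivers correlator only at $\nu\ge N+4$.

For $H$ they enter at one loop, with $\nu=N+1$. For $N=2$, for example, the operator is $\mathrm{tr}\,[Q_+^H(n\cdot u)^2]$, with $u_\mu=i(\xi^\dagger\partial_\mu\xi-\xi\partial_\mu\xi^\dagger)$. In general, at $d=N$ every derivative is contracted with $n$. The forward two-pion vertex is then $(k^+)^N$ times the corresponding moment of the pion's own correlator $T^\pi$.

A twist-two operator of spin $N$ has the same vertex. The loop therefore gives $\int dy\,y^{N-1}\varphi(y)$, where for $p\to p\pi^0$ [13]

$$\varphi(y)=\frac{g_A^2M^2}{(4\pi f)^2}\int dk_T^2\,\frac{y\,(k_T^2+y^2M^2)}{[k_T^2+y^2M^2+(1-y)m^2]^2}. \tag{3.11}$$

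The channel $n\pi^+$ gives twice this, and terms proportional to $\delta(y)$ drop out because $N\ge2$. The value of (3.11) at $m=0$ is absorbed into $T^\circ$. The remainder is finite, and for $y\sim m/M$ it is

$$\Delta\varphi(y)=-\frac{g_A^2M^2y}{(4\pi f)^2}\left[\ln\left(1+\frac{m^2}{y^2M^2}\right)+\frac{m^2}{m^2+y^2M^2}\right]. \tag{3.12}$$

The function with the required moments is $\int(dy/y)\,\Delta\varphi(y)\,T^\pi(x/y,x'/y)$. On the diagonal, up to terms analytic in $m^2$,

$$H_a^{\rm cloud}(x)=\int_x^1\frac{dy}y\,\Delta\varphi(y)\left[2H_a^{\pi^+}+H_a^{\pi^0}\right]\!\left(\frac xy\right). \tag{3.13}$$

At $x\sim m/M$ this is of first order in $m$. The $\pi^0$ term cancels in $H_{\bar d}-H_{\bar u}$, whose cloud term is thus fixed by the valence Boer-Mulders function of the pion. Lattice calculations find a nonzero Boer-Mulders effect in the pion [14].

## IV. The Normalization of the Front-Back Asymmetry

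In the picture of Ref. [3], orbiting constituents move in opposite directions at the front and back of the nucleon, and rescattering weights the two sides unequally. Kovchegov and Sievert [15] calculated such an effect for a model of a large rotating nucleus. For the pion cloud it can be derived in the effective theory, provided the quark fields are kept at a finite transverse separation $b$.

We use the operator that defines the $x$-integrated Sivers function on the lattice [16], summed over $u$ and $d$:

$$\mathcal O(b)=\bar q(-b/2)\,\gamma^+\,W\,q(b/2). \tag{4.1}$$

The staple $W$ runs to infinity along a fixed spacelike vector in the $t$-$z$ plane, with spatial direction $\hat v$. Its vacuum self-energy is divided out. We write the part of $\langle\mathcal O\rangle/2P^+$ that is odd in $b$ as $i\vec b\cdot\vec K$. In the parton picture, $\vec K$ tends at small $b$ to the net transverse momentum of quarks and antiquarks.

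We take $b\ll1/m$ and below the string-breaking distance. The two long sides of the staple then form a color-singlet, flavor-neutral dipole. We assume, as for heavy quarkonium [17], that its internal excitations have a gap. The effective representation of (4.1) is then a local operator at the end of the staple, together with local chirally invariant vertices along a line.

Mesonic line vertices have $d\ge2$. They are integrated over one dimension instead of four, so each costs three chiral orders. The baryon line vertices are $\bar\Psi\Psi$ and $\bar\Psi\,\vec\sigma\cdot(\hat v\times\vec b)\Psi$. For a nucleon at $\vec r_N$, the first gives the factor

$$1-\mathcal A\int_0^\infty d\rho\;\delta^3(\rho\hat v-\vec r_N). \tag{4.2}$$

Each baryon line vertex thus costs two orders. The area $\mathcal A(b)$ is the spin-averaged dipole-nucleon amplitude, integrated over impact parameter.

Charge conjugation sends $\mathcal O(b)$ to $-\mathcal O(-b)$. Since $\mathcal O$ is isoscalar, $G$ parity then requires mesonic end operators with an even number of pions to be odd in $b$. Those with an odd number are even in $b$. Because $\mathcal O$ is a chiral singlet, the lowest mesonic end operator has two derivatives. Rotations and reflections restrict it to

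$$i\,b^j\left(a_\pi T_\pi^{0j}+a'_\pi T_\pi^{3j}\right), \tag{4.3}$$

where $T_\pi^{\mu\nu}$ is the pion energy-momentum tensor. The coefficients are defined by the forward pion matrix element of (4.1). In the parton picture both become, at small $b$, the momentum fraction of the quarks and antiquarks in the pion.

We can now list the contributions to $\vec K$.

1. *Baryon end operator.* A static nucleon cannot be both at the end and farther along the line, so baryon line vertices only renormalize the end operator. Mesonic line vertices first contribute at order $2+3=5$.
2. *Mesonic end operator, no line vertex.* Two joining lines give no spin dependence, by (3.10). Four lines give order 7.
3. *Mesonic end operator, mesonic line vertex.* The order is at least $3+3=6$.
4. *Mesonic end operator, baryon line vertex.* The order is $3+2=5$. The spin-dependent vertex times (4.3) is even in $b$, so only (4.2) contributes.

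Below fifth order, only the baryon end operator without line vertices survives. The argument of Sec. III then gives, without assumption (2),

$$\vec K=\vec K^\circ\,(1-3g_A^2\lambda_\pi)+O(m^2). \tag{4.4}$$

Case 4 is the leading contribution in which the measured parton belongs to a pion. The pion sits at $-\rho\hat v$ relative to the nucleon. The stress $T_\pi^{3j}$ has no spin-dependent part, by time reversal, and its spin-independent part vanishes on this axis. Only $p^j=T_\pi^{0j}$ remains. The appendix shows that

$$\vec p(\vec r)=-\tfrac12\,j'(r)\,\hat s\times\hat r,\qquad j(r)=\frac{3g_A^2m^2}{32\pi^3f^2}\frac{K_2(2mr)}{r^3}. \tag{4.5}$$

The part of this contribution with $\rho>R$ is therefore

$$\vec K_{>R}=-a_\pi\mathcal A\int_R^\infty d\rho\;\vec p(-\rho\hat v)=\tfrac12\,a_\pi\mathcal A\,j(R)\;\hat s\times\hat v, \tag{4.6}$$

which is (1.4). For $R\sim1/m$, corrections are of higher chiral order. Reversing the staple leaves $a_\pi$ and $\mathcal A$ unchanged and reverses $\hat v$. This reproduces the sign change between deep inelastic scattering and the Drell-Yan process.

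Integration by parts in (3.2) gives $L_\pi=\int d^3r\,j(r)$. The orbital angular momentum is thus the volume integral of $j$, while the asymmetry measures its value at $R$. At small $mr$,

$$j(r)=\frac{3g_A^2}{64\pi^3f^2}\left[\frac1{r^5}-\frac{m^2}{r^3}-\frac{m^4}r\ln mr+\dots\right]. \tag{4.7}$$

The second term produces the chiral logarithm of $L_\pi$, but it enters (4.6) analytically in $m^2$. This explains why the cloud's orbital motion adds no term to (1.3).

## V. Discussion and Comparisons

The results differ from those of the chiral quark model as follows.

| Quantity | Ref. [3] | This paper |
|---|---|---|
| Meson emission | First order, model parameters | All leading logarithms |
| Effect of $L_\pi$ on $S$ | Generates it | Rescales it, Eq. (1.3) |
| Sivers function of partons in mesons | Leading order | Fifth order, Eq. (1.4) |
| Antiquark Boer-Mulders function | Zero | Cloud term (3.13) |
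| Gluon Sivers function | Consistency argument | Same factor as isoscalar quarks |

The functions of Ref. [3] are intrinsic ones, connected to measurements through process-dependent factors. We can test whether such a factor can be a short-distance quantity. Chen and Ji [2] found, at one loop,

$$J_q=J_q^\circ(1-3g_A^2\lambda_\pi)+\tfrac32g_A^2\lambda_\pi\langle x\rangle_q^\pi , \tag{5.1}$$

where $\langle x\rangle_q^\pi$ is the quark momentum fraction of the pion. Since $\Delta\Sigma$ carries the factor $1-3g_A^2\lambda_\pi$, the same equation holds for $L_q=J_q-\frac12\Delta\Sigma$.

Suppose that $K=cL_q$, with no $m^2\ln m$ term in $c$. Comparing (4.4) with (5.1) gives $c^\circ\langle x\rangle^\pi_q=0$, and hence $c^\circ=0$. No nonzero factor of this kind converts $L_q$ into the Sivers normalization. This complements the structural arguments of Ref. [18] against general relations between transverse-momentum and generalized parton distributions.

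He and Wang [4] noted that the ordinary pion operator gives no Sivers function. They, and Luan and Lu [5], introduced a modeled pion-baryon rescattering to obtain one. Eq. (3.10) makes the vanishing exact for a single meson line. Eq. (4.6) gives the rescattering term that follows from the color gauge link. A meson-cloud contribution to the antiquark Boer-Mulders function was proposed as a model in Ref. [6], and (3.13) isolates its model-independent part.

The matching method is that of Refs. [1,2,11]. The one-loop group factors for $S$ coincide with those known for axial and helicity matrix elements [10,19], as the operator analysis requires. To our knowledge, the all-order relations (1.3) and (3.3), the three-flavor results for the $A_\tau$-odd functions, and the normalization (1.4) are new.

These results have definite limits:

- Chiral symmetry does not determine $S^\circ$, $H^\circ$ or the analytic terms. We therefore give no absolute numbers to replace the tables of Ref. [3].
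- The $\Delta(1232)$ has been integrated out. It and the nonlogarithmic terms may be numerically important at physical masses, especially for kaons.
- The region $x\sim m^2/(4\pi f)^2$ needs a resummation [20] that we have not attempted.
- Sec. IV concerns the isoscalar operator at fixed link rapidity. We have not shown that the lightlike limit commutes with the chiral expansion.

The relations (3.3) and (4.4) contain no model parameters, and can be tested on the lattice by varying the pion mass.

## Appendix: The Momentum Density of the Pion Cloud

The peripheral angular momentum of the nucleon has been studied in other representations [21]. We derive here the form needed in Sec. IV.

At Euclidean frequency $\omega$ the pion propagator is $G=e^{-Er}/4\pi r$, with $E^2=\omega^2+m^2$. Summed over isospin, the time-ordered product of two source matrices $\sigma^i\tau^A$ is $3[\delta^{ij}+i\epsilon^{ijk}\sigma^k\,\mathrm{sgn}(\tau_1-\tau_2)]$. The Fourier transform of $\mathrm{sgn}\,\tau$ is $2/i\omega$. The spin-dependent correlation is thus

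$$\langle\pi^A(\vec r,\tau)\pi^A(\vec r\,',0)\rangle=\frac{3g_A^2}{4f^2}\,\epsilon^{ijk}\hat s^k\int\frac{d\omega}{2\pi}\,\frac2\omega\,e^{i\omega\tau}\,\partial_iG(r)\,\partial_jG(r'). \tag{a.1}$$

The momentum density is $\vec p=-\partial_t\pi^A\,\nabla\pi^A$, with $\partial_t=i\partial_\tau$. In $\partial_j\partial_lG$, only the term $\delta_{jl}G'/r$ survives antisymmetrization. Hence

$$\vec p=\frac{3g_A^2}{2f^2}\,\hat s\times\hat r\int\frac{d\omega}{2\pi}\frac{G'^2}r . \tag{a.2}$$

The integrand is a total derivative:

$$\frac{G'^2}r=\frac{(1+Er)^2e^{-2Er}}{16\pi^2r^5}=-\frac d{dr}\,\frac{(1+2Er)e^{-2Er}}{64\pi^2r^4}. \tag{a.3}$$

Set $z=2mr$ and $\omega=m\sinh\theta$. Then $\int d\omega\,e^{-2Er}=2mK_1(z)$, and

$$\int d\omega\,(1+2Er)e^{-2Er}=2m\left[K_1(z)-zK_1'(z)\right]=2mzK_2(z). \tag{a.4}$$

Combining (a.2)-(a.4) gives (4.5). Finally, integrating the second term of (4.7) over $1/\Lambda<r<1/m$ gives

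$$L_\pi=\frac{3g_A^2m^2}{32\pi^2f^2}\ln\frac{m^2}{\Lambda^2}=\tfrac32g_A^2\lambda_\pi, \tag{a.5}$$

in agreement with the pion term of (5.1).
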